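\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand\F{{\mathbb F}}
\newcommand\E{{\mathbb E}}
\newcommand\PG{\mathsf{PG}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Parameters of Cameron--Liebler sets]{Parameters of Cameron--Liebler sets in projective spaces of dimension at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{51E20, 05B25 (primary), 05E30 (secondary)}
\keywords{Cameron--Liebler set, Cameron--Liebler line class, Boolean degree one function, Grassmann graph}

\begin{abstract}
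We bound the density of nontrivial Cameron--Liebler sets of $k$-dimensional subspaces of $\F_q^n$, $n\ge 5$, by means of an inequality for pairs of points. For $3\le k\le n-3$, the density must be $1/2+O(q^{-1/2})$, with an absolute implied constant. This fixes the parameter of such a set asymptotically. For $k=2$ and $k=n-2$, the density must lie between $0.33$ and $0.67$ when $q$ is large. The known bound for line classes in $\PG(3,q)$ gives only the interval from $0.19$ to $0.81$ in both cases.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $q$ be a prime power and $2\le k\le n-2$. A {\it $k$-space} is a subspace of $\F_q^n$ of vector space dimension $k$. The $1$-, $2$-, $3$- and $(n-1)$-spaces are the points, lines, planes and hyperplanes of $\PG(n-1,q)$. A set of $k$-spaces with characteristic function $f$ is a {\it Cameron--Liebler set} if there is a real function $w$ on the points such that
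\[
f(K)=\sum_{P\subseteq K}w(P)\quad\mbox{for every $k$-space $K$.}
\]
We identify the set with $f$ and say that it has {\it type} $(n,k)$. Such functions are also known as {\it Boolean degree one functions} on the Grassmann graph. The set is {\it trivial} if it or its complement is empty, or consists of the $k$-spaces through a point $P$, or of the $k$-spaces in a hyperplane $H$, or of both of these families with $P\not\subseteq H$. The {\it density} $\delta$ of $f$ is the proportion of $k$-spaces that belong to the set, and its {\it parameter} is $x=\delta(q^n-1)/(q^k-1)$.

These sets go back to the work of Cameron and Liebler~\cite{CL} on collineation groups with equally many orbits on points and lines. For general $k$, see \cite{BDD,FI,RSV}. The central problem about them is to decide which parameters a nontrivial set can have.

For type $(4,2)$, that is, for line classes in $\PG(3,q)$, the known infinite families of nontrivial examples include those with the following parameters:
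\begin{itemize}
\item[(1)] $x=(q^2+1)/2$ for odd $q$~\cite{BD}, and $x=(q^2-1)/2$ for $q\equiv 5,9\pmod{12}$~\cite{DDMR,FMX};
\item[(2)] $x=(q+1)^2/3$ for $q\equiv 2\pmod 3$~\cite{FMRXZ};
\item[(3)] $x=(q-2)(q+1)/2$ for odd powers $q$ of $2$, and $x=(q-3)(q+1)/2$ for $q\equiv 3,11\pmod{12}$~\cite{XYZ}.
\end{itemize}
In the other direction, Gavrilyuk and Metsch~\cite{GMe} found a congruence for $x$. Recently, the bound $x>0.19(q+1)^2$ was proved for all nontrivial line classes in $\PG(3,q)$~\cite{QLB}.

For $n\ge 5$, no nontrivial example is known. None exists if $q\le 5$ (see \cite{FI}), and Ihringer~\cite{I} proved that none exists if $n$ is sufficiently large in terms of $q$ and $k$. Much less is known when $n$ is fixed and $q$ grows. Small parameters were excluded in \cite{BDD,DMS,Me}. The bound of \cite{QLB} can be carried over to all types by averaging, and it confines the density to $[0.19-o(1),0.81+o(1)]$; see Proposition~\ref{prop:gap}. To our knowledge, no subinterval of $[0.19,0.81]$ has been excluded for fixed $n$ and large $q$.

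We prove the following.

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $q_0$ such that the density $\delta$ of every nontrivial Cameron--Liebler set of type $(n,k)$ over $\F_q$, with $n\ge 5$, satisfies the following:
\begin{itemize}
\item[(i)] if $3\le k\le n-3$, then $|\delta-1/2|\le C/\sqrt q$;
\item[(ii)] if $k\in\{2,n-2\}$ and $q\ge q_0$, then $0.33<\delta<0.67$.
\end{itemize}
\end{theorem}

For example, a nontrivial Cameron--Liebler set of planes in $\PG(5,q)$ has parameter $x=q^3/2+O(q^{5/2})$. The family (2) shows that the conclusion of (i) fails for type $(4,2)$. The theorem does not decide whether nontrivial sets with $n\ge 5$ exist. That question remains open for the densities left above.

Section~\ref{sec:prelim} introduces the weights of points and hyperplanes and reduces the theorem to sets of planes in $\PG(4,q)$ and $\PG(5,q)$. Section~\ref{sec:pairs} contains the main new step, which shows that a set of planes has few points of large positive weight. We deduce part (i) in Section~\ref{sec:six} and part (ii) in Section~\ref{sec:five}. The last section states two problems that are left open.

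\section{Preliminaries}\label{sec:prelim}

\subsection{Weights of points and hyperplanes}

Write $[j]=(q^j-1)/(q-1)$. Implied constants are absolute unless a dependence is indicated. Given a function $\varphi$ on points, a function $\psi$ on hyperplanes and a subspace $U$, put
\[
\varphi(U)=\sum_{P\subseteq U}\varphi(P),\qquad
\psi\langle U\rangle=\sum_{H\supseteq U}\psi(H).
\]
Thus $\varphi^2(U)$ is a sum of squares, while $\varphi(U)^2$ is the square of a sum.

A uniformly random $j$-space $K$ in an $m$-space $W$ contains one given point with probability $p_1=[j]/[m]$, and two given points with probability $p_2=p_1[j-1]/[m-1]$. Hence
\begin{equation}\label{eq:moments}
\E\,\varphi(K)=p_1\varphi(W),\qquad
\E\,\varphi(K)^2=(p_1-p_2)\varphi^2(W)+p_2\varphi(W)^2.
\end{equation}

Let $f$ be a Cameron--Liebler set of type $(n,k)$ and density $\delta$. Throughout, we set
\[
h=f-\delta,\qquad \gamma=1-2\delta,\qquad v=\delta(1-\delta).
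\]
Since $f^2=f$, we have
\begin{equation}\label{eq:bool}
h^2=\gamma h+v.
\end{equation}
Define the {\it weights} of points and hyperplanes by
\[
a(P)=w(P)-\delta/[k],\qquad b(H)=q^{-(n-k-1)}a(H).
\]
Then $h(K)=a(K)$ and $\sum_Pa(P)=\sum_Hb(H)=0$. A $d$-space $U$ lies in $[n-d]$ hyperplanes, and $[n-d-1]$ of them contain a given point outside $U$. This gives
\begin{equation}\label{eq:ab}
b\langle U\rangle=q^{k-d}a(U).
\end{equation}
In particular, $h(K)=b\langle K\rangle$. So a duality of the projective space turns $f$ into a Cameron--Liebler set of type $(n,n-k)$ and interchanges $a$ and $b$. It preserves density and triviality.

By \eqref{eq:moments},
\begin{equation}\label{eq:parseval}
v=\frac{[k]}{[n]}\Big(1-\frac{[k-1]}{[n-1]}\Big)\sum_Pa(P)^2,
\end{equation}
and the dual formula holds for $b$. The same computation shows that a function on points with sum zero on every $k$-space vanishes. Hence $w$ is determined by $f$.

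Averaging \eqref{eq:bool} by means of \eqref{eq:moments} gives the next lemma. Quadratic counts of this kind were used for line classes in \cite{GMe,GMo}.

\begin{lemma}\label{lem:quad}
Let $\varphi$ be a function on the points of an $m$-space $W$ such that $\varphi(K)\in\{-\delta,1-\delta\}$ for every $j$-space $K$ of $W$. Then
\[
([m-1]-[j-1])\,\varphi^2(W)+[j-1]\,\varphi(W)^2
=\gamma[m-1]\,\varphi(W)+v\,\frac{[m][m-1]}{[j]}.
\]
\end{lemma}

\subsection{Sections of a Cameron--Liebler set}

The restriction of $f$ to the $k$-spaces in a hyperplane $H$ is a Cameron--Liebler set of type $(n-1,k)$. Dually, its restriction to the $k$-spaces through a point $P$ has type $(n-1,k-1)$. We denote the densities of these restrictions by $\delta_H$ and $\delta_P$. A {\it section} of $f$ is the result of a sequence of such restrictions.

The arguments in this subsection follow the method of restriction to subspaces used in \cite{DMS,Dr,FI}. We include proofs in order to have bounds that are uniform in $n$ and $k$.

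\begin{lemma}\label{lem:section}
Let $2\le k'\le k$ and $2\le n'-k'\le n-k$. Form a section of type $(n',k')$ by choosing the successive hyperplanes and points uniformly at random. Its density $\delta'$ has mean $\delta$ and variance at most $4v/q^2$. In particular, some section of this type has $|\delta'-\delta|\le 1/q$.
\end{lemma}

\begin{proof}
We have $\delta_H-\delta=a(H)[k]/[n-1]$ and $\sum_Ha(H)^2=q^{n-2}\sum_Pa(P)^2$. By \eqref{eq:parseval}, $\delta_H$ has mean $\delta$ and variance
\[
v\,\frac{q^{n-k-1}[k]}{[n-1][n-k]}\le \frac{v}{[n-k]}\le vq^{-(n-k-1)}.
\]
Dually, $\delta_P$ has mean $\delta$ and variance at most $vq^{-(k-1)}$. The successive densities $\delta_i$ therefore form a martingale, and $\E\,\delta_i(1-\delta_i)\le v$ by concavity. The variances of the steps add up to at most $2v\sum_{i\ge 2}q^{-i}\le 4v/q^2$. The last assertion follows from $v\le 1/4$.
\end{proof}

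\begin{lemma}\label{lem:local}
Let $q\ge 3$ and $n-k\ge 3$. If the restriction of $f$ to every hyperplane is trivial, then $f$ is trivial.
\end{lemma}

\begin{proof}
Put $\lambda=q^{1-k}<1/2$. By the uniqueness of $w$, on each hyperplane $H$ we have
\begin{equation}\label{eq:shape}
w=c+\epsilon(\alpha 1_P+\beta\lambda 1_\Sigma).
\end{equation}
Here $c$ is a constant, $\alpha,\beta\in\{0,1\}$, $\Sigma$ is a hyperplane of $H$, and $P$ is a point of $H$ outside $\Sigma$. The sign $\epsilon=\pm1$ records whether a complement is taken. Note that any four points lie in a hyperplane, since $n\ge 5$.

First suppose that $\alpha=0$ for every $H$. We show that $f$ or $1-f$ is empty or consists of the $k$-spaces in a hyperplane. We may assume that $f$ is not constant. Then $w$ takes exactly two values, and $w=c+\lambda1_S$ for a proper nonempty point set $S$. By \eqref{eq:shape}, each $k$-space contains $0$, $[k-1]$, $q^{k-1}$ or $[k]$ points of $S$. Exactly two of these numbers occur, and they differ by $q^{k-1}$. After replacing $f$ by $1-f$ if necessary, they are $[k-1]$ and $[k]$. Then $S\cap H$ is $H$ or a hyperplane of $H$, for every $H$. So every line meets $S$ in $1$ or $q+1$ points. Hence $S$ is a hyperplane, and $f$ consists of the $k$-spaces in $S$.

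Now suppose that $\alpha=1$ on some hyperplane. We may take $\epsilon=1$ there. Then there are distinct points $P,P_1,P_2$ with $w(P)=c+1$ and $w(P_1)=w(P_2)=c$. Given a point $R\ne P$, apply \eqref{eq:shape} to a hyperplane through $P,P_1,P_2,R$. Its distinguished point must be $P$, and we get $w(R)\in\{c,c+\lambda\}$. Consequently, every hyperplane through $P$ has $\alpha=\epsilon=1$ with distinguished point $P$, and all other hyperplanes have $\alpha=0$.

Thus $f$ contains all $k$-spaces through $P$. Removing them leaves a Cameron--Liebler set to which the first case applies. That set contains no $k$-space through $P$, so it is empty or consists of the $k$-spaces in a hyperplane not through $P$.
\end{proof}

The following is the only external result used in our proofs.

\begin{theorem}\label{thm:known}{\em (\cite[Theorem~1.1]{QLB})}
The parameter of a nontrivial Cameron--Liebler line class in $\PG(3,q)$ satisfies $x>\frac{19}{100}(q+1)^2$.
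\end{theorem}

So a set of type $(4,2)$ either has density greater than $0.19$, or is trivial with $x\le 2$ and has density less than $2/q^2$.

\begin{proposition}\label{prop:gap}
Let $q\ge 300$. Every nontrivial Cameron--Liebler set over $\F_q$ satisfies $\min\{\delta,1-\delta\}>0.19-3/q$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=4$ being Theorem~\ref{thm:known}. Let $n\ge 5$. By duality and complementation, we may assume $n-k\ge 3$ and $\delta\le 1/2$.

Suppose that $\delta\le 0.19-3/q$. By Lemma~\ref{lem:section} and Chebyshev's inequality, a random section of type $(4,2)$ has density greater than $0.19$ with probability at most $4\delta/9$. Hence $\delta\le 2/q^2+4\delta/9$, and so $v\le\delta\le 4/q^2$.

By Lemma~\ref{lem:local}, the restriction of $f$ to some hyperplane $H$ is nontrivial. The induction hypothesis gives $\delta_H(1-\delta_H)\ge 0.18\cdot0.82>1/7$. The point weights of this restriction arise from $a|_H$ by subtracting its mean, so their sum of squares is at most $\sum_Pa(P)^2$. Applying \eqref{eq:parseval} to both sets, we get
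\[
v\ge\frac{[n-1]}{[n]}\,\delta_H(1-\delta_H)>\frac1{7(q+1)}>\frac4{q^2},
\]
a contradiction.
\end{proof}

\section{Points of large weight}\label{sec:pairs}

In this section, $f$ is a Cameron--Liebler set of planes, of type $(n,3)$ with $n\in\{5,6\}$. We assume $\delta\le 1/2$, so that $0\le\gamma\le 1$.

\subsection{Identities for points and lines}

Let $\delta_L$ be the density of $f$ among the planes through a line $L$. Since the point weights have sum zero,
\begin{gather}
\delta_P-\delta=\Big(1-\frac{[2]}{[n-1]}\Big)a(P),\qquad
\delta_L-\delta=\Big(1-\frac1{[n-2]}\Big)a(L),\label{eq:dens}\\
\delta_H-\delta=\Big(1-\frac{[n-4]}{[n-1]}\Big)b(H).\label{eq:densH}
\end{gather}
In particular, $|a(P)|$, $|a(L)|$ and $|b(H)|$ are at most $2$.

Put $j=n-3$. Apply the dual of Lemma~\ref{lem:quad} to the planes through $L$, where $m=j+1$, and to the planes through $P$, where $m=j+2$. By \eqref{eq:ab}, we obtain
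\begin{align}
q^{j-1}b^2\langle L\rangle
&=v[j+1]+\gamma q[j]\,a(L)-q^2[j-1]\,a(L)^2,\label{eq:L}\\
q^{j-1}(q+1)b^2\langle P\rangle
&=v\frac{[j+2][j+1]}{[j]}+\gamma q^2[j+1]\,a(P)-q^4[j-1]\,a(P)^2.\label{eq:P}
\end{align}
Let $g(t)=v+\gamma t-t^2$. These identities and the dual of \eqref{eq:parseval} give
\begin{equation}\label{eq:approx}
\begin{gathered}
b^2\langle L\rangle=q\,g(a(L))+O(1),\qquad
b^2\langle P\rangle=q^2g(a(P))+O(q),\\
\sum_Hb(H)^2=q^3v+O(q^2).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:line}
Every line $L$ satisfies $(q+1)a(L)^2-\gamma a(L)\ge q\,a^2(L)$. In particular, if $P$ and $P'$ are distinct points of $L$, then
\[
a(L)^2\ge a(P)^2+a(P')^2-6/q.
\]
\end{lemma}

\begin{proof}
A hyperplane contains one point or all points of $L$. Hence
\[
\sum_{P\subseteq L}b^2\langle P\rangle=\sum_Hb(H)^2+q\,b^2\langle L\rangle.
\]
Multiply by $q^{j-1}(q+1)$, substitute \eqref{eq:L} and \eqref{eq:P}, and divide by $q^3[j-1]$. Since $(q+1)[j]-[j+1]=q[j-1]$, we find that
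\[
(q+1)a(L)^2-\gamma a(L)-q\,a^2(L)
\]
does not depend on $L$. By \eqref{eq:moments}, its average over all lines is
\[
\frac{[2]}{[n]}\Big(1-\frac{q+1}{[n-1]}\Big)\sum_Pa(P)^2\ge 0.
\]
The second assertion follows because $|a(L)|\le 2$.
\end{proof}

\subsection{An inequality for pairs of points}

For $s>0$, let $N(s)$ be the number of points $P$ with $a(P)\ge s$.

\begin{proposition}\label{prop:pair}
There is an absolute constant $C_0\ge 1$ such that, whenever $N(s)\ge 2$ and $0\le\tau\le 1$,
\[
2s^2-\frac{(\tau-4s)^2}4
\le\frac{(\gamma-\tau)^2q^{n-3}}{4N(s)}+C_0\Big(\frac1q+\frac q{N(s)}\Big).
\]
\end{proposition}

\begin{proof}
Let $S$ be the set of points of weight at least $s$, and write $N=N(s)$. For distinct $P,P'\in S$ spanning the line $L$, set
\[
r=a(L)-a(P)-a(P'),\qquad \rho=a(L)^2-a(P)^2-a(P')^2.
\]
In this proof, $\E$ denotes the average over such ordered pairs. We bound $\E(\rho-\tau r)$ from both sides.

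For a hyperplane $H$, put $\kappa(H)=|S\cap H|/N-1/q$. Expanding the square shows that every function $\psi$ on hyperplanes satisfies
\begin{equation}\label{eq:expand}
\sum_H\psi(H)\kappa(H)^2
=\Big(1-\frac1N\Big)\E\,\psi\langle L\rangle
+\Big(\frac1N-\frac2q\Big)\E\,\psi\langle P\rangle
+\frac1{q^2}\sum_H\psi(H).
\end{equation}
For $\psi=1$, the right-hand side equals $q^{n-2}/N-(q-1)/q^2$. For $\psi=b$ and $\psi=b^2$, we use \eqref{eq:ab} and \eqref{eq:approx}, together with
\[
g(a(L))-g(a(P))-g(a(P'))+v=\gamma r-\rho.
\]
With $\Delta=1/q+q/N$, the results are
\begin{gather*}
\frac1q\sum_H\kappa^2\le\frac{q^{n-3}}N,\qquad
\frac1q\sum_Hb\kappa^2=\E\,r+O(\Delta),\\
\frac1q\sum_Hb^2\kappa^2=\E(\gamma r-\rho)+O(\Delta).
\end{gather*}
Since $\sum_H\big(b-\frac{\gamma-\tau}2\big)^2\kappa^2\ge 0$, it follows that
\begin{equation}\label{eq:upper}
\E(\rho-\tau r)\le\frac{(\gamma-\tau)^2q^{n-3}}{4N}+O(\Delta).
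\end{equation}

For the lower bound, fix a pair and write $y=a(P)$, $y'=a(P')$, $z=a(L)$ and $R=\sqrt{y^2+y'^2}$. If $2R\le\tau$, then $s\le y,y'\le\tau/2$, and so
\[
\rho-\tau r=(z^2-\tau z)+(\tau y-y^2)+(\tau y'-y'^2)
\ge-\frac{\tau^2}4+2\tau s-2s^2.
\]
If $2R>\tau$, we use
\[
\rho-\tau r\ge(|z|-R)(|z|+R-\tau)+\tau(y+y'-R).
\]
The first product is nonnegative when $|z|\ge R$. When $|z|<R$, it is at least $z^2-R^2\ge-6/q$ by Lemma~\ref{lem:line}. The function $y+y'-R$ is increasing in each variable, so
\[
\tau(y+y'-R)\ge(2-\sqrt2)\tau s
=-\frac{\tau^2}4+2\tau s-2s^2+\Big(\frac\tau2-\sqrt2\,s\Big)^2.
\]
In both cases, $\rho-\tau r\ge 2s^2-(\tau-4s)^2/4-6/q$. Comparison with \eqref{eq:upper} proves the proposition.
\end{proof}

\begin{corollary}\label{cor:count}
Put $C_1=72C_0$.
\begin{itemize}
\item[(i)] If $\gamma^2\ge C_1/q$, then $N(\gamma/6)\le C_1q/\gamma^2$.
\item[(ii)] Let $n=5$ and $\eta>0$. Uniformly for $\eta\le s\le\gamma/4$, we have
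\[
\frac{N(s)}{q^2}\le\frac{(\gamma-4s)^2}{8s^2}+O_\eta(1/q).
\]
\end{itemize}
\end{corollary}

\begin{proof}
Both claims are clear if there is at most one point to count. For (i), take $s=\gamma/6$ and $\tau=\gamma$ in Proposition~\ref{prop:pair}. This gives $\gamma^2/36\le\gamma^2/72+C_0q/N(s)$. For (ii), take $\tau=4s$. This gives
\[
N(s)(2s^2-C_0/q)\le(\gamma-4s)^2q^2/4+C_0q. \qedhere
\]
\end{proof}

\section{Cameron--Liebler sets of planes in $\PG(5,q)$}\label{sec:six}

The type $(6,3)$ is self-dual, so Corollary~\ref{cor:count}~(i) applies to the weights of hyperplanes as well as to those of points. We combine the two bounds with an identity for third moments.

\begin{proposition}\label{prop:six}
A Cameron--Liebler set of type $(6,3)$ with $\delta\le 1/2$ satisfies $\delta=O(q^{-2})$ or $\delta=1/2-O(q^{-1/2})$.
\end{proposition}

\begin{proof}
By \eqref{eq:parseval} and its dual,
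\[
M:=\sum_Pa(P)^2=\sum_Hb(H)^2\ge q^3v.
\]
For $j=3$, the identity \eqref{eq:P} says that
\[
b^2\langle P\rangle+q^2a(P)^2-\gamma(q^2+1)a(P)
\]
does not depend on $P$. Multiply by $a(P)$ and sum over all points. We have $\sum_Pa(P)=0$ and
\[
\sum_Pa(P)\,b^2\langle P\rangle=\sum_Hb(H)^2a(H)=q^2\sum_Hb(H)^3.
\]
Therefore
\begin{equation}\label{eq:cubic}
\sum_Pa(P)^3+\sum_Hb(H)^3=\gamma(1+q^{-2})M.
\end{equation}

We may assume $\gamma^2\ge C_1/q$. Every weight $t<\gamma/6$ satisfies $t^3\le\gamma t^2/6$. By Corollary~\ref{cor:count}~(i) and its dual, at most $2C_1q/\gamma^2$ points and hyperplanes have weight at least $\gamma/6$. Each of them contributes at most $8$ to \eqref{eq:cubic}. Hence
\[
\gamma M\le\frac{\gamma M}3+\frac{16C_1q}{\gamma^2},
\]
and so $\gamma^3v\le 24C_1/q^2$. If $\gamma\le 1/2$, then $v\ge 3/16$ and $\gamma=O(q^{-2/3})$. If $\gamma>1/2$, then $\delta\le 2v=O(q^{-2})$.
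\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~{\rm (i)}]
By enlarging $C$, we may assume that $q$ is larger than any given absolute constant. Proposition~\ref{prop:gap} then gives $0.18\le\delta\le 0.82$. By Lemma~\ref{lem:section}, there is a section of type $(6,3)$ whose density $\delta'$ is within $1/q$ of $\delta$. Apply Proposition~\ref{prop:six} to this section or to its complement. The first alternative is impossible for large $q$. Thus $\delta'=1/2+O(q^{-1/2})$, and the same holds for $\delta$.
\end{proof}

\section{Cameron--Liebler sets of planes in $\PG(4,q)$}\label{sec:five}

Now let $f$ have type $(5,3)$, with $0.18\le\delta\le 1/2$. Section~\ref{sec:pairs} controls only the weights of points in this case, so we first eliminate the weights of hyperplanes.

\subsection{An inequality for the moments of the point weights}

For $i\ge 2$, put
\[
A_i=q^{-2}\sum_Pa(P)^i,\qquad B_i=q^{-3}\sum_Hb(H)^i.
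\]
By \eqref{eq:parseval} and its dual, $A_2$ and $B_2$ both equal $v+O(1/q)$. Since the weights are bounded, so are $A_3,A_4,B_3$ and $B_4$.

\begin{lemma}\label{lem:AB}
We have
\[
B_3=\gamma v-A_3+O(1/q),\qquad B_4=\gamma^2v-2\gamma A_3+A_4+O(1/q).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:quad} to the planes in a hyperplane $H$. Since $a(H)=qb(H)$, we get
\begin{equation}\label{eq:H}
q^2a^2(H)=v[4]+\gamma q[3]\,b(H)-q^2(q+1)b(H)^2.
\end{equation}
Multiply by $b(H)$ and sum over all $H$. The constant term disappears, and
\[
\sum_Hb(H)a^2(H)=\sum_Pa(P)^2b\langle P\rangle=q^4A_3
\]
by \eqref{eq:ab}. This gives the first formula.

Next, \eqref{eq:H} implies $a^2(H)=q\,g(b(H))+O(1)$. Substitute this and \eqref{eq:approx} into
\[
\sum_Hb(H)^2a^2(H)=\sum_Pa(P)^2b^2\langle P\rangle.
\]
After division by $q^4$, we obtain
\[
vB_2+\gamma B_3-B_4=vA_2+\gamma A_3-A_4+O(1/q).
\]
The second formula now follows from the first.
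\end{proof}

\begin{proposition}\label{prop:moment}
We have
\begin{equation}\label{eq:key}
(1-3\delta)v^2\le(6v-1)A_3+(3-4\delta)A_4+O(1/q).
\end{equation}
\end{proposition}

\begin{proof}
Let $\E$ denote the average over all planes $\pi$, and set $X(\pi)=b^2\langle\pi\rangle$. By the dual of \eqref{eq:moments},
\[
\E\,X^2=v^2+B_4+O(1/q).
\]
A random plane lies in a given hyperplane with probability $[2]/[5]=q^{-3}(1+O(1/q))$. Hence \eqref{eq:densH} gives, for $i=2,3$,
\begin{align*}
\E\big(f\,b^i\langle\pi\rangle\big)&=\delta B_i+B_{i+1}+O(1/q),\\
\E\big((1-f)\,b^i\langle\pi\rangle\big)&=(1-\delta)B_i-B_{i+1}+O(1/q).
\end{align*}

We estimate $\E((1-f)X^2)$ in two ways. Lemma~\ref{lem:AB} yields $\E(fX)=(1-\delta)v-A_3+O(1/q)$. By the Cauchy--Schwarz inequality,
\[
\E(fX^2)\ge\frac{(\E(fX))^2}{\delta}\ge(1-\delta)^3v-2(1-\delta)^2A_3+O(1/q).
\]
Subtract this from $\E\,X^2$ and use Lemma~\ref{lem:AB} again. Since $v+\gamma^2-(1-\delta)^3=\delta^3$ and $(1-\delta)^2-\gamma=\delta^2$, we get
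\begin{equation}\label{eq:above}
\E((1-f)X^2)\le\delta^3v+2\delta^2A_3+A_4+O(1/q).
\end{equation}

For every plane, we also have
\[
X^2\ge b^4\langle\pi\rangle\ge 2\gamma\,b^3\langle\pi\rangle-\gamma^2b^2\langle\pi\rangle,
\]
because $b^2(b-\gamma)^2\ge 0$. It follows that
\begin{align}
\E((1-f)X^2)
&\ge 2\gamma\big((1-\delta)B_3-B_4\big)-\gamma^2\big((1-\delta)B_2-B_3\big)+O(1/q)\nonumber\\
&=\gamma^2\delta v+(\gamma^2-2\gamma\delta)A_3-2\gamma A_4+O(1/q).\label{eq:below}
\end{align}
Now compare \eqref{eq:above} with \eqref{eq:below}, using
\[
\delta(\gamma^2-\delta^2)=(1-3\delta)v,\qquad
2\delta^2+2\gamma\delta-\gamma^2=6v-1,\qquad
1+2\gamma=3-4\delta. \qedhere
\]
\end{proof}

\subsection{Exclusion of densities between $0.19$ and $0.33$}

We consider a sequence of Cameron--Liebler sets of type $(5,3)$ such that
\begin{equation}\label{eq:seq}
q\to\infty\quad\mbox{and}\quad\delta\to\delta_0\in[0.19,0.33],
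\end{equation}
and show that it contradicts \eqref{eq:key}. The notation $o(1)$ refers to this sequence. Negative and positive weights are treated separately.

\begin{lemma}\label{lem:neg}
For large $q$, all but at most $q+1$ points satisfy $a(P)\ge 0.19-\delta-O(1/q)$.
\end{lemma}

\begin{proof}
The planes through a point $P$ form a section of type $(4,2)$. Call $P$ {\it exceptional} if this section is trivial with parameter at most $2$. All other points satisfy the stated inequality, by Theorem~\ref{thm:known} and \eqref{eq:dens}.

Let $P,P'$ be distinct exceptional points, and let $L$ be the line through them. Both weights are $-\delta+O(1/q)$, so Lemma~\ref{lem:line} gives $a(L)^2\ge 2\delta^2-O(1/q)$. But $a(L)\ge-\delta-O(1/q)$ by \eqref{eq:dens}. Thus $a(L)>0$ for large $q$, and more than $\delta(q^2+q+1)$ planes of $f$ contain $L$.

In a trivial line class of $\PG(3,q)$ with parameter at most $2$, at most one point lies on more than $q+2$ lines of the class. Applied to the section at $P$, this shows that $L$ is determined by $P$. So all exceptional points are collinear.
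\end{proof}

Let $A_i^+$ be the part of $A_i$ contributed by the points of positive weight.

\begin{lemma}\label{lem:pos}
Only $O(q)$ points have weight at least $\gamma/6$. Moreover,
\[
A_3^+\le\frac{\gamma^3}{32}+o(1),\qquad A_4^+\le\frac{\gamma^4}{384}+o(1).
\]
\end{lemma}

\begin{proof}
The first assertion is Corollary~\ref{cor:count}~(i), since $\gamma\ge 0.34-o(1)$. For $i=3,4$, write
\[
A_i^+=\int_0^2is^{i-1}\frac{N(s)}{q^2}\,ds,
\]
and fix a small $\eta>0$. The range $s\ge\gamma/6$ contributes $O(1/q)$. The range $s\le\eta$ contributes $O(\eta)$, because $N(s)\le q^2A_2/s^2$. Corollary~\ref{cor:count}~(ii) applies on the remaining range. As $\eta$ is arbitrary, we conclude that
\[
A_i^+\le\frac i8\int_0^{\gamma/4}s^{i-3}(\gamma-4s)^2\,ds+o(1).
\]
The integral equals $\gamma^3/12$ for $i=3$ and $\gamma^4/192$ for $i=4$.
\end{proof}

\begin{proposition}\label{prop:five}
No sequence of Cameron--Liebler sets of type $(5,3)$ satisfies \eqref{eq:seq}.
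\end{proposition}

\begin{proof}
Write $\gamma_0=1-2\delta_0$ and $v_0=\delta_0(1-\delta_0)$. The $O(q)$ points excluded in Lemmas~\ref{lem:neg} and \ref{lem:pos} contribute $O(1/q)$ to $A_3$ and $A_4$. All other points satisfy
\begin{equation}\label{eq:range}
0.19-\delta_0-o(1)\le a(P)\le\gamma_0/6+o(1).
\end{equation}

(i) Suppose that $0.19\le\delta_0\le 0.25$. Then $|6v_0-1|\le 0.125$ and $3-4\delta_0\le 2.24$. For large $q$, the weights in \eqref{eq:range} have absolute value at most $0.104$. So the right-hand side of \eqref{eq:key} is at most
\[
(0.125\cdot0.104+2.24\cdot0.104^2)v_0+o(1)\le 0.0373\,v_0+o(1).
\]
Since $v_0\ge 0.1539$, the left-hand side tends to a limit that is at least $0.25\cdot0.1539\,v_0>0.038\,v_0$. This is a contradiction.

(ii) Suppose that $0.25\le\delta_0\le 0.33$. On this interval,
\[
(6v_0-1)-(3-4\delta_0)(\delta_0-0.19)=-2\delta_0^2+2.24\,\delta_0-0.43>0,
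\]
because the polynomial is concave and is positive at both endpoints. Hence, for large $q$, we have $6v-1>0$, and every negative weight in \eqref{eq:range} satisfies
\[
(6v-1)a(P)^3+(3-4\delta)a(P)^4\le 0.
\]
We may therefore replace $A_3,A_4$ in \eqref{eq:key} by $A_3^+,A_4^+$. Apply Lemma~\ref{lem:pos}, pass to the limit, and multiply by $32/\gamma_0^3$. The result is
\begin{equation}\label{eq:final}
\frac{3\gamma_0-1}{\gamma_0^3}\,(1-\gamma_0^2)^2
\le\frac12+\frac{\gamma_0}{12}-\frac{4\gamma_0^2}3,
\qquad 0.34\le\gamma_0\le 0.5.
\end{equation}
The right-hand side is decreasing on this interval and equals $0.3742$ at $\gamma_0=0.34$. The function $(3t-1)/t^3$ is increasing for $0<t\le 1/2$. It exceeds $0.5$ at $t=0.34$ and $1.7$ at $t=0.36$. So the left-hand side of \eqref{eq:final} exceeds $0.5\cdot0.75=0.375$ if $\gamma_0\le 0.36$, and exceeds $1.7\cdot0.56$ if $\gamma_0\ge 0.36$. Both cases are impossible.
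\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~{\rm (ii)}]
If no such $q_0$ exists, there is a sequence of counterexamples with $q\to\infty$, in which $n$ may vary. By duality and complementation, we may assume $k=n-2\ge 3$ and $\delta\le 0.33$. Proposition~\ref{prop:gap} gives $\delta>0.19-3/q$. By Lemma~\ref{lem:section}, each counterexample has a section of type $(5,3)$ with density within $1/q$ of $\delta$. A subsequence of these sections satisfies \eqref{eq:seq}, contrary to Proposition~\ref{prop:five}.
\end{proof}

\section{Discussion}\label{sec:discussion}

The step that is not available in $\PG(3,q)$ is Lemma~\ref{lem:line}. Its proof averages over the subspaces of dimension $k$ through a line, and so it needs $k\ge 3$. For $3\le k\le n-3$, it applies on both sides of the duality, and \eqref{eq:cubic} then forces the density towards $1/2$. For $k\in\{2,n-2\}$, it applies on one side only. If $A_3$ and $A_4$ were known to be $o(1)$, then \eqref{eq:key} would give $\delta\ge 1/3-o(1)$. Our bounds on these moments give only $0.33$, and they do not separate $1/3$ from $1/2$.

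\begin{problem}
Does every nontrivial Cameron--Liebler line class in $\PG(4,q)$ have density $1/2+o(1)$ as $q\to\infty$?
\end{problem}

Theorem~\ref{thm:main}~(i) reduces the classification of Cameron--Liebler sets of planes in $\PG(5,q)$ to one short interval of parameters. By Lemma~\ref{lem:local} and its dual, nonexistence in that interval for a given $q\ge 3$ would settle every type with $3\le k\le n-3$ over $\F_q$.

\begin{problem}
Is there a nontrivial Cameron--Liebler set of planes in $\PG(5,q)$ with parameter $q^3/2+O(q^{5/2})$?
\end{problem}

\end{document}
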